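# Percolation critical behavior of the 3D Ising model on a Poissonian random lattice with steeply decaying couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic Ising model on three-dimensional Voronoi–Delaunay lattices, with couplings $J(r)=e^{-ar}$, is studied analytically for large $a$. We prove that its quenched magnetization and correlation function lie between those of two continuum percolation models, uniformly in the system size. This gives the critical temperature, $T_c\asymp e^{-ar_c}$, with a prefactor fixed to within a factor $\pi/2$. At $T_c$ and on lengths up to nearly $a^{2/3}$, all disorder moments of the magnetization follow critical percolation. A steep coupling therefore does not make the lattice effectively regular. It produces a growing range of scales on which the behavior is that of percolation.

## I. Introduction

The Ising ferromagnet is the standard testing ground for the effect of frozen randomness on a phase transition. Near the critical point its magnetization, susceptibility and correlation length are described by exponents $\beta$, $\gamma$ and $\nu$. According to Harris [1], the exponents of a pure system can survive quenched disorder only if $\nu\ge 2/d$, a bound proved for independent bond disorder in Ref. [2]. The pure three-dimensional model violates this bound.

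Random lattices have been hard to fit into this picture. Janke and Villanova [3] found pure exponents on three-dimensional Poissonian Delaunay lattices. Lima, Costa and Costa Filho [4] introduced the couplings

$$J_{ij}=J_0\,e^{-ar_{ij}} \tag{1}$$

and found pure exponents again for $a=0$, $0.5$ and $1$. They observed that $T_c$ falls with $a$, and proposed that suppressing the long bonds makes the lattice more regular. Later relevance criteria [5,6] are based on fluctuations of the coordination number, which does not depend on $a$.

Work on dilute magnets suggests a different role for $a$. Korenblit, Shender and Shklovskii [7] argued that randomly placed spins with exponential exchange order when the bonds with $J>T$ percolate (see also Ref. [8]). Kaminski, Galitski and Das Sarma [9] argued that this gives $T_c$ up to a factor of order one. These arguments are heuristic. For independent couplings on a regular lattice, Aizenman, Chayes, Chayes and Newman [10] obtained rigorous bounds by comparing with percolation and averaging each bond separately. That averaging is unavailable here, because the bond lengths are dependent.

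In this work we prove a comparison that is accurate enough to reach the prefactor. Let $r_c$ be the threshold of continuum percolation at unit density, and $\gamma_E$ Euler's constant. We obtain, as $a\to\infty$,

$$\frac{4e^{\gamma_E}}{\pi}-o(1)\;\le\;\frac{k_BT_c}{J_0}\,e^{ar_c}\;\le\;2e^{\gamma_E}+o(1). \tag{2}$$

We also identify the behavior of the magnet with that of percolation, both at $T_c$ and away from it, on ranges that grow without bound with $a$. To our knowledge neither statement had been proved, and the constants in (2) are new.

The proof starts from the comparison used in Ref. [10]. It then trades one parameter against another by differential inequalities, a method due to Aizenman and Grimmett [11] and used in the continuum in Ref. [12]. The additional ingredient is a cancellation between bonds slightly longer and slightly shorter than the connection radius.

## II. Model and Method

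### A. Lattice and observables

The sites form a Poisson process of unit density in $\mathbb R^3$. Two sites are neighbors if their Voronoi cells share a face. We set $J_0=k_B=1$ and $K=1/T$, so that spins $S_i=\pm1$ have weight

$$\exp\Big(K\sum_{\langle ij\rangle}e^{-ar_{ij}}S_iS_j\Big).$$

Everything below also holds if the sum runs over all pairs of sites. Square brackets denote the disorder average. We use two observables.

* Add a site $o$ at the origin and fix all spins outside $[-L,L]^3$ to $+1$. Put $m_L=[\langle S_o\rangle_L]$, $m=\lim_L m_L$ and $K_c=\inf\{K:m>0\}$.
* Add sites $o$ and $o'$ at $0$ and $x$. Put $G(x)=[\langle S_oS_{o'}\rangle]$, in the infinite-volume limit with free boundaries.

We call the added sites *terminals*. The *target* is the set of sites outside $[-L,L]^3$ in the first case, and $o'$ in the second. In any random graph on the sites, $\mathcal A$ is the event that $o$ is connected to the target.

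In continuum percolation [13] the sites have density $\lambda$, and all pairs within distance $R$ are joined. Denote the probability of $\mathcal A$ in the two cases by $\Pi_L(\lambda,R)$ and $\tau(x;\lambda,R)$. Dilation gives

$$\Pi_L(\lambda,R)=\Pi_{\lambda^{1/3}L}(1,\lambda^{1/3}R),\qquad \tau(x;\lambda,R)=\tau(\lambda^{1/3}x;1,\lambda^{1/3}R). \tag{3}$$

Let $\theta(r)=\lim_L\Pi_L(1,r)$ and $r_c=\inf\{r:\theta(r)>0\}\in(0,\infty)$.

Throughout we write

$$K=e^{a\rho},\qquad \rho\in[r_c/2,\,2r_c],$$

and assume that $a$ is large and that $L,|x|\ge3\rho$. Constants $C,c>0$ may change from line to line. They do not depend on $a$, $\rho$, $L$, $x$ or any volume.

### B. Reduction to independent bonds

In the Fortuin–Kasteleyn representation [14], each thermal average above is the probability of $\mathcal A$. Given all other bonds, a bond of length $r$ is open with one of the two probabilities

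$$g_-(r)=\tanh e^{a(\rho-r)},\qquad g_+(r)=1-\exp\big(-2e^{a(\rho-r)}\big).$$

Let $P_-$ open each Delaunay bond independently with probability $g_-$. Let $P_+$ open every pair of sites independently with probability $g_+$. The comparison inequalities [10,14] give

$$P_-(\mathcal A)\le m_L\le P_+(\mathcal A), \tag{4}$$

and likewise for $G(x)$. They also hold before the average over sites.

Put

$$w=\frac{3\ln a}{a},\qquad s=2\sqrt{\rho w}.$$

A pair is *short* if $r\le\rho-w$, *marginal* if $\rho-w<r\le\rho+w$, and *long* otherwise. Define $R_\pm\in[\rho-w,\rho+w]$ by

$$\int_{\rho-w}^{\rho+w}\big(g_\pm(r)-\mathbf 1_{r\le R_\pm}\big)\,r^2\,dr=0. \tag{5}$$

Replacing $r^2$ by $\rho^2$ changes $R_\pm$ by $O(w^2)$. Now substitute $z=e^{a(\rho-r)}$ and integrate by parts. Extending the range to $0<z<\infty$ costs less than $O(w^2)$, so

$$R_\pm=\rho+\frac{c_\pm}{a}+O(w^2), \tag{6}$$

$$c_+=-\int_0^\infty 2e^{-2z}\ln z\,dz=\gamma_E+\ln2,\qquad c_-=-\int_0^\infty\frac{\ln z}{\cosh^2z}\,dz=\gamma_E+\ln\frac4\pi .$$

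We will replace the smooth profiles $g_\pm$ by sharp cutoffs at $R_\pm$, at the price of a change of density much smaller than $1/a$.

### C. An interpolating graph

Tile space with cubic *cells* of side $\kappa\in[\rho/8,\rho/4]$. Choose the tiling so that the terminals are at least $\kappa/4$ from all faces and, for $m_L$, so that $[-L,L]^3$ is a union of cells. Two sites in the same cell, or in cells sharing a face, form a short pair.

Fix a large cube of cells $\Lambda$ containing the terminals. For $m_L$, its cells outside $[-L,L]^3$ are the *target cells*.

The graph has a lower version, with site density $\lambda=1$ and sign $-$, and an upper version, with $\lambda=2$ and sign $+$. Its parameters are $p\in[1/2,1]$ and $t,u\in[0,1]$. Given the sites, all choices below are independent.

1. Each Poisson site in $\Lambda$ is *active* with probability $p$. Terminals are active, and sites outside $\Lambda$ are not. Only active sites are vertices.
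2. A site is *clear* if it is farther than $s$ from all cell faces and from all other sites, active or not. This depends only on the sites in its own cell.
3. Short pairs are joined and long pairs are not. A marginal pair is joined with probability
$$(1-t)\,\mathbf 1_{r\le R_\pm}+t\,g_\pm(r)\,b .$$
In the upper version $b=1$. In the lower version $b$ is the indicator that both ends are clear. The choice is made with a uniform variable attached to the pair.
4. A cell containing $n$ sites is *flagged* with probability $uf(n)$, where $f(n)=\min\{1,w^2(1+n^2)\}$. Vertices in all cells within distance $\rho$ of a flagged cell are removed. In the upper version $u=0$.

Let $P$ be the probability of $\mathcal A$. At $t=u=0$ the graph is continuum percolation in $\Lambda$ with density $\lambda p$ and radius $R_\pm$.

A Poisson site is *pivotal* if its activity decides $\mathcal A$, and similarly for a pair or a flag. Let $V(\Gamma)$ be the mean number of pivotal sites in a region $\Gamma$. Russo's formula gives

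$$V:=V(\Lambda)=\partial P/\partial p.$$

All derivatives used below exist, since they are dominated by the numbers of sites, pairs and cells in a bounded region. We bound each of them by a small multiple of $V$.

For each cell $Q$ choose a concentric cube of cells $B=B(Q)$, of side at most $C$, with two properties:

* it contains all cells within $3\rho$ of $Q$;
* each terminal is either outside $B$ or more than $2\rho$ from its complement.

Among three concentric cubes whose half-sides differ by more than $2\rho$, one has the second property.

To *empty* $B$ means to delete its Poisson sites, keeping all flags. This isolates any terminal in $B$. By rule 2, it leaves the graph outside $B$ unchanged.

### D. Four estimates

Let $\Gamma$ be a face-connected set of $n$ cells of $\Lambda$. Let $\mathcal F_\Gamma$ be the event that

* $\mathcal A$ fails,
* $\Gamma$ contains a vertex connected to $o$, and
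* $\Gamma$ contains a target cell or a vertex connected to the target.

**Lemma 1.** *If $u=0$, then $\Pr(\mathcal F_\Gamma)\le C^nV(\Gamma)$. This remains true if long pairs are joined independently with probabilities depending on their length.*

*Proof.* Visit the cells of $\Gamma$ in a fixed order. Whenever a cell has no active site, add one at a uniform position. No edge is lost, since the new site can spoil the clearness only of inactive sites.

At the end all vertices in $\Gamma$ are connected through short pairs. On $\mathcal F_\Gamma$ the event $\mathcal A$ therefore begins to hold at some step $j$, and the site added at that step is pivotal.

The law after $j$ steps has density at most $(1+1/(\lambda p\kappa^3))^j$ with respect to the original law. Summing over $j$ gives the bound. ∎

The next estimate contains the cancellation. Bounding the added and removed edges separately would give only $CwV$, which is too large to determine a prefactor.

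**Lemma 2.** *If $u=0$, then $|\partial P/\partial t|\le Cw^{3/2}\,V$.*

*Proof.* For a cell $Q\subset\Lambda$, let $\Gamma$ be the intersection of $\Lambda$ with the smallest cube of cells containing the $2\rho$-neighborhood of $B(Q)$. Let $\mathcal P_Q$ be the event that $\mathcal F_\Gamma$ holds after $B$ is emptied. It is independent of the Poisson sites in $B$. By Lemma 1,

$$\Pr(\mathcal P_Q)\le e^{\lambda|B|}\Pr(\mathcal F_\Gamma)\le CV(\Gamma),\qquad\text{so}\qquad\sum_Q\Pr(\mathcal P_Q)\le CV. \tag{7}$$

If a marginal pair with an end in $Q$ is pivotal, then $\mathcal P_Q$ holds. Indeed, the emptied graph is a subgraph of the graph without that edge, so $\mathcal A$ fails there. Take a self-avoiding path from $o$ to the target through the edge. Its parts before the first and after the last visit to $B$ give the other two conditions of $\mathcal F_\Gamma$. If the path starts or ends in $B$, the corresponding condition is immediate.

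By Russo's formula, $\partial P/\partial t$ is the mean of the sum, over pivotal marginal pairs, of

$$\big(g_\pm(r)-\mathbf 1_{r\le R_\pm}\big)-g_\pm(r)(1-b). \tag{8}$$

The Mecke formula [15] turns this sum into an integral over the ends $z$ and $y=z+r\omega$, with $|\omega|=1$ and radial measure $r^2dr$. Here $y$ is an added site, and $z$ is an added site or a terminal. Let $Q$ be the cell of $z$.

*First term of (8).* By (5), we may subtract from the pivotal probability its value at $y_0=z+\rho\omega$. Give $y$ and $y_0$ the same activity and pair variables. Since $|y-y_0|\le w$, the two graphs agree apart from the pair itself, unless

* (i) $y_0$ is within $s+w$ of a cell face or of another site, or
* (ii) a site other than $z$ lies at distance between $\rho-2w$ and $\rho+2w$ from $y_0$.

*Second term of (8).* This vanishes unless (i) holds or

* (iii) $z$ is within $s$ of a cell face or of another site.

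Let $E$ be the union of (i)–(iii). It depends only on sites in $B$, so it is independent of $\mathcal P_Q$. Both integrands are thus bounded by $\Pr(E)\Pr(\mathcal P_Q)$.

The average of $\Pr(E)$ over $z\in Q$ and $\omega$ is at most $C(s+w)\le Cs$. When $z$ is a terminal, the same bound holds for the average over $\omega$ alone. To see this, note that each coordinate of $\omega$ is uniform on $[-1,1]$, that $z$ is far from the faces, and that the other terminal is at least $3\rho$ away.

The radial integral has length $2w$. Hence $|\partial P/\partial t|\le Cws\sum_Q\Pr(\mathcal P_Q)$, and (7) finishes the proof. ∎

**Lemma 3.** *In the lower version, $|\partial P/\partial u|\le Cw^2\,V$.*

*Proof.* Let $n_Q$ be the number of sites in $Q$. Then

$$|\partial P/\partial u|=\sum_Q\mathbb E\big[f(n_Q);\ \text{the flag of }Q\text{ is pivotal}\big].$$

Suppose this flag is pivotal, switch it off, and keep all other flags fixed. Then $\mathcal A$ holds, but fails when $B=B(Q)$ is emptied.

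A shortest path realizing $\mathcal A$ has at most two vertices per cell. It therefore has at most $k_0$ vertices in $B$, with $k_0$ a constant. Deleting the other Poisson sites of $B$ preserves the path, since deletion can only make sites clear.

Hence there is a minimal nonempty set $\zeta$ of at most $k_0$ Poisson sites of $B$ such that $\mathcal A$ holds when only $\zeta$ is kept. Each site of $\zeta$ is pivotal in that configuration, because deactivating it gives a subgraph of the graph obtained by deleting it.

Now condition on everything outside $B$, and let $\varphi$ denote the flags of the cells $Q'\ne Q$ of $B$. Let $H(\zeta,\varphi)$ be the probability of a pivotal site in $B$ when its Poisson sites are exactly $\zeta$, the flags are $\varphi$, and $Q$ is unflagged. Put $q(1|n)=uf(n)$ and $q(0|n)=1-uf(n)$. A union bound over $\zeta$ and the Mecke formula bound the term of $Q$ by

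$$\sum_\varphi\sum_{k\le k_0}\frac1{k!}\int_{B^k}H(\zeta,\varphi)\;\mathbb E\Big[f(j_Q+N_Q)\prod_{Q'}q(\varphi_{Q'}|\,j_{Q'}+N_{Q'})\Big]d\zeta .$$

Here the $j$'s count the terminals and the points of $\zeta$ in each cell. The $N$'s are independent Poisson variables of mean $\kappa^3$.

For $j\le k_0+2$ we have $w^2\le f(j)\le1/2$ and $\mathbb Ef(j+N)\le Cw^2$. The expectation above is therefore at most

$$Cw^2\,q(0|j_Q)\prod_{Q'}q(\varphi_{Q'}|j_{Q'}).$$

Apart from the factor $Cw^2e^{|B|}$, this is the true probability density of the configuration $(\zeta,\varphi)$ with $Q$ unflagged. After averaging over the outside, the term of $Q$ is at most $Cw^2V(B)$. Each cell lies in a bounded number of blocks, so the sum over $Q$ is at most $Cw^2V$. ∎

**Lemma 4.** *In the upper version with $t=1$, let long pairs of length at most $\ell$, where $\ell\ge\rho+w$, be joined with any length-dependent probabilities. Then the mean number of pivotal pairs of length at most $\ell$ is at most $e^{C\ell}V$.*

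*Proof.* Use the Mecke formula again, so that the ends $z,y$ are added sites or terminals. If the pair is pivotal, $\mathcal A$ fails without this edge and without the added sites.

Take a self-avoiding path from $o$ to the target that passes from $z$ to $y$. The vertex before $z$, or $z$ itself if $z=o$, is connected to $o$ without the added sites. In the same way the vertex after $y$ is connected to the target, unless $y$ itself is $o'$ or lies in a target cell.

This gives two cells within $2\ell$ of $z$. Fix in advance, for each pair of cells, a shortest chain $\Gamma$ of cells joining them in $\Lambda$. Then $\mathcal F_\Gamma$ holds for a chain of at most $C\ell$ cells.

If both ends are terminals, we also require the pair to be unjoined. This has probability at least $1/2$ in our application, where long pairs have probability at most $g_+$. In general one can apply the filling of Lemma 1 with that edge absent, at the cost of the inverse of its closing probability, and the lemma is understood with this probability at least $1/2$.

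Apply Lemma 1. The choice of the two cells and the integrals over $z$ and $y$ contribute only a polynomial factor in $\ell$. ∎

## III. Results

### A. Comparison with percolation

**Theorem.** *There are constants $C$ and $a_0$ such that, with $\varepsilon=C(\ln a/a)^{3/2}$, for all $a\ge a_0$, $\rho\in[r_c/2,2r_c]$ and $L,|x|\ge3\rho$,*

$$\Pi_L(1-\varepsilon,R_-)\le m_L\le\Pi_L(1+\varepsilon,R_+), \tag{9}$$

$$\tau(x;1-\varepsilon,R_-)\le G(x)\le\tau(x;1+\varepsilon,R_+). \tag{10}$$

*Proof of the upper bounds.* Restricted to $\Lambda$, the graph $P_+$ is dominated by the upper version with $p=1/2$, $t=1$, and long pairs joined with probability $g_+$.

Group the long pairs into shells $\rho+w+k<r\le\rho+w+k+1$, with $k\ge0$. In shell $k$ we have $g_+\le2a^{-3}e^{-ak}$. Switch off the finitely many shells one at a time, starting with the longest, by scaling their probabilities linearly to zero.

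By Lemma 4, $P$ does not decrease if $p$ is raised by $2a^{-3}e^{-ak}e^{C(k+1)}$ while shell $k$ is switched off. For large $a$ these increments sum to $O(a^{-3})$.

Next lower $t$ from $1$ to $0$ while raising $p$ by $Cw^{3/2}$. By Lemma 2, $P$ again does not decrease. We end at continuum percolation with radius $R_+$ and density at most $1+\varepsilon$. Let $\Lambda\uparrow\mathbb R^3$ and use (4).

*Proof of the lower bounds.* Start from the lower version with $p=1-\varepsilon$ and $t=u=0$. Raise $t$ to $1$ while raising $p$ by $\varepsilon/2$. Then raise $u$ to $1$ while raising $p$ to $1$. By Lemmas 2 and 3, $P$ does not decrease. It remains to show that $P\le P_-(\mathcal A)$ at $p=t=u=1$.

Declare every pair open with probability $g_-$, so that $P_-$ uses the open pairs that are Delaunay bonds. Use the same variables for the marginal pairs of rule 3.

A short pair is closed with probability at most $1-\tanh a^3\le2e^{-2a^3}$. Assign each short pair to the more populated of the cells of its ends, breaking ties in a fixed way. A cell with $n$ sites receives at most $Cn^2$ pairs. It therefore receives a closed one with probability at most $f(n)$, independently of the other cells. We may thus choose the flags so that every such cell is flagged.

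We use a standard geometric fact: two sites on the boundary of a ball are joined by a Delaunay path inside the closed ball. If the interior contains no site, they are almost surely neighbors. Otherwise take an interior site, and shrink the ball toward each of the two sites until the interior site reaches the boundary. Induction on the number of interior sites completes the argument.

Now let $zy$ be an edge of the interpolating graph. There are two cases.

* *The edge is short.* The Delaunay path in the ball with diameter $zy$ consists of short bonds within $\rho$ of $z$. They are all open, since $z$ was not removed.
* *The edge is marginal.* Then it is open and both ends are clear. If the ball with diameter $zy$ has no interior site, $zy$ is a Delaunay bond. Otherwise an interior site $v$ satisfies $|zv|^2+|vy|^2\le(\rho+w)^2$ and $|zv|,|vy|>s$. Since $(\rho+w)^2-s^2=(\rho-w)^2$, both $zv$ and $vy$ are short. The first case applies to them, using $z$ and $y$ respectively.

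In each case $z$ and $y$ are connected under $P_-$. Let $\Lambda\uparrow\mathbb R^3$ and use (4). ∎

By (3) and (6), the two percolation models are dilations of unit-density models with radii

$$r_\pm=(1\pm\varepsilon)^{1/3}R_\pm=\rho+\frac{c_\pm}{a}+O(\varepsilon). \tag{11}$$

### B. Critical temperature

**Corollary 1.** *As $a\to\infty$,*

$$\gamma_E+\ln\frac4\pi-O\Big(\frac{\ln^{3/2}a}{\sqrt a}\Big)\;\le\;\ln T_c+ar_c\;\le\;\gamma_E+\ln2+O\Big(\frac{\ln^{3/2}a}{\sqrt a}\Big).$$

*Proof.* Letting $L\to\infty$ in (9) gives $\theta(r_-)\le m\le\theta(r_+)$. So $m>0$ if $r_->r_c$, and $m=0$ if $r_+<r_c$. Use (11) and the monotonicity of $m$ in $K$. ∎

This proves (2). The limiting bounds on the prefactor are $2.267\ldots$ and $3.562\ldots$. The numerical threshold of Ref. [16] corresponds to $r_c\approx0.8676$.

### C. Behavior at the critical point

Write $\Pi_L^c=\Pi_L(1,r_c)$ for the one-arm probability of critical percolation.

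**Corollary 2.** *Let $K$ stay within a fixed factor of $K_c(a)$, and fix an integer $k\ge1$. As $a\to\infty$, uniformly for $6r_c+2\le L\le a^{2/3}/\ln^2a$,*

$$(1-o(1))\,\Pi^c_{L+1}\le\big[\langle S_o\rangle_L^{\,k}\big]\le(1+o(1))\,\Pi^c_{L-1}. \tag{12}$$

*Proof.* We first recall why $\Pi_L^c\ge cL^{-3}$. If the probability of a connection from $[-L,L]^3$ to the outside of $[-3L,3L]^3$ is below a small universal constant, there is no percolation. This follows by comparison with finitely dependent site percolation [17]. That probability is continuous in the density, so at threshold it is at least this constant. By the Mecke formula it is also at most $8L^3\Pi^c_L$.

Since $0\le\langle S_o\rangle_L\le1$, the moment in (12) is at most $m_L\le\Pi_L(1+\varepsilon,R_+)$.

Conversely, suppose short pairs connect $o$ to the target. Then short Delaunay bonds do so within distance $2\rho$ of the cube. Each is closed under $P_-$ with probability at most $2e^{-2a^3}$. The quenched form of (4) gives

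$$\big[\langle S_o\rangle_L^{\,k}\big]\ge\Pi_L(1,\rho-w)-CkL^3e^{-2a^3},$$

and the last term is negligible compared with $L^{-3}$.

By Corollary 1, $\rho=r_c+O(1/a)$. After a dilation, both percolation probabilities take the form $\Pi_{L'}(1+\delta,r_c)$ with $|\delta|\le Cw$ and $|L'-L|<1$. The event depends only on a volume $v\le CL^3$.

In that volume, the $h$-th moment of the likelihood ratio of the densities $1+\delta$ and $1$ is

$$\exp\big\{v[(1+\delta)^h-1-h\delta]\big\}\le e^{Cvh^2w^2},$$

as long as $hw$ is bounded. Hölder's inequality gives

$$\Pi_{L'}(1+\delta,r_c)\le(\Pi^c_{L'})^{1-1/h}\,e^{Cvhw^2}.$$

The same holds with the two densities exchanged. Take $h=w^{-1}(\ln L/L^3)^{1/2}$, which tends to infinity. Using $\Pi^c_{L'}\ge cL^{-3}$, we obtain

$$\big|\ln\big(\Pi_{L'}(1+\delta,r_c)/\Pi^c_{L'}\big)\big|\le Cw\sqrt{L^3\ln L}\to0 .$$

Monotonicity of $\Pi^c_L$ in $L$ completes the proof. ∎

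On a regular lattice the $k$-th moment is the $k$-th power of the first. Here all moments obey the same bounds, which is the extreme form of sample-to-sample fluctuation.

The decay of $m_L$ in this range is also that of percolation. Its exponent is numerically $\beta/\nu\approx0.477$ [18], against $0.518$ for the pure Ising model [19].

### D. Behavior away from the critical point

The natural scaling variable is

$$\Delta=\frac1a\ln\frac{T_c}{T}.$$

Put $M_j=\int|x|^jG(x)\,dx$. Above $T_c$, the reduced susceptibility is $\chi=1+M_0$ and the correlation length is given by $\xi^2=M_2/\chi$. Let $M_j^{\rm p}(r)=\int|x|^j\tau(x;1,r)\,dx$ be the percolation analogue.

**Corollary 3.** *For large $a$, $|\Delta|\le r_c/3$ and $j=0,2$,*

$$\theta\big(r_c+\Delta-\tfrac1{2a}\big)\le m\le\theta\big(r_c+\Delta+\tfrac1{2a}\big),$$

$$M_j^{\rm p}\big(r_c+\Delta-\tfrac1{2a}\big)-C\le M_j\le M_j^{\rm p}\big(r_c+\Delta+\tfrac1{2a}\big)+C .$$

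*Proof.* By (11) and Corollary 1,

$$|r_\pm-r_c-\Delta|\le\frac{c_+-c_-}{a}+O(\varepsilon).$$

This is less than $1/(2a)$ for large $a$, because $c_+-c_-=\ln(\pi/2)<1/2$. The bounds on $m$ follow.

For $M_j$, integrate (10) and use (3). The dilation produces the factors $(1\pm\varepsilon)^{-1-j/3}$, which can be dropped in the respective inequalities. The region $|x|<3\rho$ contributes at most $C$. ∎

Suppose that $\theta$, $M_0^{\rm p}$ and $M_2^{\rm p}$ obey power laws near $r_c$, with the percolation exponents $\beta_{\rm p}$, $\gamma_{\rm p}$ and $\nu_{\rm p}$. Then, as $a\to\infty$ and $\Delta\to0$ with $|\Delta|\ge1/a$, on the appropriate side of $T_c$,

$$m=\Delta^{\beta_{\rm p}+o(1)},\qquad\chi=|\Delta|^{-\gamma_{\rm p}+o(1)},\qquad\xi=|\Delta|^{-\nu_{\rm p}+o(1)} .$$

The numerical values are $\beta_{\rm p}\approx0.418$, $\gamma_{\rm p}\approx1.79$ and $\nu_{\rm p}\approx0.876$ [18]. The Theorem and its corollaries assume neither these values nor the existence of the exponents.

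## IV. Conclusion

We have bounded the Ising model with couplings $e^{-ar}$ on a Poissonian lattice between two continuum percolation models, uniformly in the system size. Their radii differ by $(\ln(\pi/2)+o(1))/a$. This turns the decrease of $T_c$ observed in Ref. [4] into an asymptotic law. For Ising spins it also proves the percolation estimate of Refs. [7,9], with explicit bounds on the prefactor.

The mechanism proposed in Ref. [4] fails for large $a$. Weakening the long bonds leaves an irregular network at its percolation threshold, and this network controls the magnet on a range of scales that diverges with $a$.

The results are asymptotic in $a$ and do not cover the simulated values $a\le1$. They also do not determine the exponents when $L\to\infty$ and $T\to T_c$ at fixed $a$, where the Harris criterion points to the dilute Ising class. We have not shown that the prefactor in (2) converges.
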